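# Shared sides in tilings by triangles of equal perimeter: two sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii, Pach and Tardos proved that every tiling of the plane by triangles of unit perimeter, with areas bounded away from zero, contains two triangles that share a side. We weaken each of the two hypotheses to a sharp threshold. The area bound can be replaced by the assumption that one disc, of some radius $r$, meets at most $r^{5/2}$ tiles, and the exponent $5/2$ is best possible. If the areas are at least $\varepsilon$, the perimeters may range over $[1-8\varepsilon,1]$, and the constant $8$ is best possible.

## 1. Introduction

A *tiling* is a family of closed triangles with disjoint interiors that cover the plane, or a given part of it. A *shared side* is a segment that is a full side of two tiles.

Nandakumar asked whether the plane can be tiled by pairwise noncongruent triangles of equal area and equal perimeter. Two such triangles with a shared side are congruent. The negative answer therefore follows from this stronger theorem.

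**Theorem (Kupavskii, Pach and Tardos [1, Theorem 4]).** *Every tiling of the plane by triangles of perimeter $1$ and area at least $\varepsilon>0$ has a shared side.*

The paper [1] also obtains a shared side in locally finite tilings with all side lengths in $[1,2)$. It gives a tiling without shared sides whose perimeters have ratio $2$.

Later work showed that the statement about congruence fails when either equality is relaxed. There are tilings by pairwise noncongruent triangles of unit perimeter with areas bounded below [2]. There are also such tilings with unit area and bounded perimeters [2, 3], and even with perimeter ratio arbitrarily close to $1$ [4]. The statement fails for convex quadrangles and pentagons as well [4, 5]. Further results on shared sides concern equilateral tiles [6, 7, 8]. To my knowledge, the theorem above has remained the best result of its kind for general triangles.

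Its area hypothesis implies that a disc of radius $r$ meets $O(r^2)$ tiles. Our main result is that the true threshold is $r^{5/2}$.

**Theorem 1.**

**(a)** *In a tiling of the plane by triangles of perimeter $1$, suppose that a closed disc of radius $r$ meets $N<\infty$ tiles. Then the disc contains at least*
$$\frac{3\pi^2r^4}{N}-\frac{9N}{r}$$
*shared sides. In particular, if $N\le r^{5/2}$, it contains at least $20r^4/N\ge 20r^{3/2}$ shared sides.*

**(b)** *There is a tiling of the plane by triangles of perimeter $1$, with no shared side, in which the disc of radius $r\ge1$ about the origin meets $O(r^{5/2})$ tiles.*

Part (b) also shows that the area hypothesis cannot simply be deleted, even for locally finite tilings. Our second result concerns the perimeter hypothesis.

**Theorem 2.**

**(a)** *In a tiling of the plane by triangles of area at least $\varepsilon>0$ with perimeters in $[1-8\varepsilon,1]$, every disc of radius $r\ge\varepsilon^{-4}$ contains at least $300\varepsilon^3r^2$ shared sides.*

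**(b)** *For every $\gamma>8$ and all sufficiently small $\varepsilon>0$, there is a periodic tiling with no shared side by triangles of area at least $\varepsilon$ with perimeters in $[1-\gamma\varepsilon,1]$.*

In particular, the perimeter ratio $2$ in the example of [1] can be lowered arbitrarily close to $1$.

**Corollary 3.** *Consider a tiling of the plane by triangles of perimeter $1$.*

**(i)** *If all but finitely many tiles $T$ have area at least $4/\sqrt{1+\operatorname{dist}(0,T)}$, then there are infinitely many shared sides.*

**(ii)** *If all areas equal $\varepsilon$, then every disc of radius $r\ge\varepsilon^{-2}$ contains at least $90\varepsilon r^2$ sides shared by pairs of congruent tiles.*

**Methods and credit.** The notion of a stretch and the idea behind Lemma 4 come from [1]. The proof of Theorem 2(a) refines the weighting used there. The new ingredients are the cubic weight in Section 3 and the two constructions. The construction for Theorem 1(b) cuts corners off a convex set and resembles curve shortening flow. Its barrier is an affine image of the classical "grim reaper" solution of that flow.

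## 2. Counting stretches

Fix a tiling of the plane and an open disc $D$ whose closure meets finitely many tiles. Let $\mathcal S$ be the set of these tiles. Write

- $t=|\mathcal S|$;
- $n$ for the number of tiles meeting the circle $\partial D$;
- $\sigma$ for the number of shared sides contained in $D$.

Every tile of $\mathcal S$ that is not contained in $D$ meets $\partial D$.

Consider the $3t$ sides of the tiles in $\mathcal S$, counting a shared side once for each of its tiles. Join two sides if they overlap in a segment of positive length. The connected components are the *stretches*. The *size* of a stretch is its number of sides. A stretch is *inner* if all its sides lie in $D$. At most $3n$ stretches are not inner.

The union of an inner stretch is a segment. The tiles in each of the two half-planes bounded by its line partition this segment into sides. Hence an inner stretch has size at least $2$, and those of size $2$ are the shared sides in $D$.

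An inner stretch of size $3$ is called *tight*. It has one *long* side, which is the union of its two *short* sides. Let $m$ be the number of sides that belong to no tight stretch.

**Lemma 4.** $m\le6\sigma+51n$.

*Proof.* Call a vertex of a tile in $\mathcal S$ *flat* if it lies in the relative interior of one of the $3t$ sides. That side is unique, since two such sides would leave no room for a tile with a corner there.

A stretch of size $k$ has at least $k-2$ flat vertices interior to its sides. To see this, order its line from left to right. At most two sides end at the right end of the stretch. By connectedness, the right endpoint $v$ of any other side is interior to some side of the stretch. The tile of that side covers a half-disc at $v$, so $v$ is the right endpoint of only one side of the stretch.

The corners at a flat vertex in $D$ have total angle $\pi$, so $D$ contains at most $t$ flat vertices. At most $3n$ lie outside $D$. Summing over stretches, we have $\sum(k-2)\le t+3n$ and $\sum k=3t$. Therefore
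$$\sum(k-3)=\tfrac32\sum(k-2)-\tfrac12\sum k\le\tfrac92n .$$
The negative terms on the left sum to at least $-\sigma-6n$. Thus $\sum_{k\ge4}(k-3)\le\sigma+\frac{21}2n$.

Since $k\le4(k-3)$ for $k\ge4$, the stretches of size at least $4$ contain at most $4\sigma+42n$ sides. The other non-tight stretches contain at most $2\sigma+9n$ sides. ∎

## 3. Forcing shared sides

### Proof of Theorem 1(a) and Corollary 3

Temporarily scale the tiling so that the perimeters equal $2$. All sides are then shorter than $1$. Put
$$G(x)=3x^2-2x^3 .$$
This function increases from $0$ to $1$ on $[0,1]$, and $G(x)+G(1-x)=1$.

A triangle with sides $a,b,c$, perimeter $2$ and area $A$ satisfies
$$G(a)+G(b)+G(c)=2+6A^2. \tag{1}$$
Indeed, let $x=1-a$, $y=1-b$, $z=1-c$ and $e=xy+yz+zx$. Then $x+y+z=1$, and $xyz=A^2$ by Heron's formula. So
$$G(x)+G(y)+G(z)=3(1-2e)-2(1-3e+3xyz)=1-6A^2,$$
which is equivalent to (1).

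A tight stretch has side lengths $a$, $b$ and $a+b<1$. Hence
$$G(a)+G(b)+G(a+b)\le G(a)+G(1-a)+1=2 .$$
Summing $G$ over all $3t$ side lengths, first by tiles and then by stretches, gives
$$2t+6\sum_{T\in\mathcal S}\operatorname{area}(T)^2\le\tfrac23(3t-m)+m .$$
Thus $\sum\operatorname{area}(T)^2\le m/18$. Returning to perimeter $1$ divides each squared area by $16$. By Lemma 4, for perimeter $1$ we obtain
$$48\sum_{T\in\mathcal S}\operatorname{area}(T)^2\le \frac m6\le\sigma+9n. \tag{2}$$

Now take the disc in Theorem 1(a). Let $n(\rho)$ be the number of tiles meeting the concentric circle of radius $\rho$. Tiles have diameter less than $1/2$, so $\int_{r/2}^r n(\rho)\,d\rho\le N/2$. Choose $\rho\in[r/2,r]$ with $n(\rho)\le N/r$, and let $D$ be the concentric disc of radius $\rho$. By the Cauchy–Schwarz inequality,
$$\sum_{T\in\mathcal S}\operatorname{area}(T)^2\ge\frac{(\pi\rho^2)^2}{N}\ge\frac{\pi^2r^4}{16N}.$$
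Now (2) gives $\sigma\ge3\pi^2r^4/N-9N/r$. If $N\le r^{5/2}$, then $N/r\le r^4/N$, and $3\pi^2-9>20$. This proves Theorem 1(a).

In Corollary 3(i), the disc of radius $r$ about the origin meets at most $\frac\pi4(r+\frac12)^2\sqrt{1+r}+O(1)$ tiles. This is less than $r^{5/2}$ for large $r$, so Theorem 1(a) applies.

In (ii), apply (2) to the given disc. The tiles meeting its boundary lie in an annulus of area $2\pi r$, so $n\le2\pi r/\varepsilon$. Hence
$$\sigma\ge48\pi\varepsilon r^2-18\pi r/\varepsilon\ge30\pi\varepsilon r^2 .$$
By Heron's formula, the area, the perimeter and one side determine a triangle up to congruence. ∎

### Proof of Theorem 2(a)

Put $p=1-8\varepsilon$. All areas are at most $\sqrt3/36<1/20$, so $\varepsilon<1/20$.

Let a tile have sides $a,b,c$ in any order, and perimeter $P=2s\le1$. Heron's formula gives $\varepsilon^2\le s^3(s-c)$, so $s-c\ge8\varepsilon^2$. In particular $c\le\frac12-8\varepsilon^2$. Since $ac\ge2\varepsilon$, we obtain
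$$a+b-c\ge16\varepsilon^2,\qquad a\ge\frac{4\varepsilon}{1-16\varepsilon^2}\ge4\varepsilon+64\varepsilon^3. \tag{3}$$

Use the notation of Section 2 for the given disc. Give a short side of length $a$ the weight $a-p/3$, and a long side of length $a$ the weight $2p/3-a$. All other sides have weight $0$. Every tight stretch has weight $0$, so the total weight is $0$. Every side has weight at least $-1/3$.

By (3), a tile whose three sides all lie in tight stretches has the following weight.

| Long sides | Weight of the tile |
|---|---|
| none | $P-p\ge0$ |
| $c$ | $a+b-c\ge16\varepsilon^2$ |
| $b,c$ | $2a-(P-p)\ge128\varepsilon^3$ |
| $a,b,c$ | $2p-P\ge1-16\varepsilon$ |

Each of the last three bounds is at least $128\varepsilon^3$. At most $m$ tiles are not covered by the table, and each of them has weight at least $-1$.

There are $(3t-m)/3$ long sides. So at least $(3t-m)/9-m\ge t/3-2m$ tiles belong to the last three rows. Therefore
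$$0\ge128\varepsilon^3(t/3-2m)-m,$$
which gives $m\ge40\varepsilon^3t$.

Finally, $t\ge20\pi r^2$ and $n\le2\pi r/\varepsilon\le2\pi\varepsilon^3r^2$. Lemma 4 yields $6\sigma\ge(800-102)\pi\varepsilon^3r^2$, so $\sigma\ge300\varepsilon^3r^2$. ∎

## 4. A tiling with growth $r^{5/2}$

In this section all tiles have perimeter $2$.

**Proposition 5.** *There are absolute constants $w_0\in\mathbb N$ and $C$ such that, for every integer $w\ge w_0$, the half-strip $S=[0,\infty)\times[0,w]$ has a tiling by triangles of perimeter $2$ with the following properties.*

1. *There is no shared side.*
2. *Every side on the lower boundary $y=0$ has length $0.95$. Every other side contained in $\partial S$ is shorter than $0.95$.*
3. *For every $r\ge0$, at most $C(r+w^2)^2$ tiles meet $\{x\le r\}$.*

*Proof of Theorem 1(b), assuming Proposition 5.* Divide the first quadrant into horizontal half-strips of widths $w_0,w_0+1,w_0+2,\dots$, from the bottom up. Tile each of them by Proposition 5. Rotate this tiling through multiples of $\pi/2$ to cover the plane.

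Whenever two half-strips meet along a segment, that segment lies on the (rotated) lower boundary of exactly one of them. Properties 1 and 2 therefore exclude shared sides.

For $r\ge1$, the disc of radius $r$ about the origin meets $O(\sqrt r)$ half-strips, each of width $O(\sqrt r)$. By property 3, each contributes $O(r^2)$ tiles. Scaling by $1/2$ completes the proof. ∎

We prove Proposition 5 by cutting corners off $S$, one at a time. The cuts are grouped into rounds. Each round travels along the boundary of the untiled part, from $y=0$ to $y=w$. When this boundary is only gently curved, the round also goes back and forth near the leftmost point. This makes the leftmost point advance at a long-run rate bounded below independently of $w$.

### 4.1. Regions and hops

A *region* is a closed convex set $\Omega\subset S$ whose boundary consists of a *lower ray* in $y=0$, a finite sequence of segments called *edges*, and an *upper ray* in $y=w$. Edges have length at most $1$, and consecutive edges may be collinear. The endpoints of edges are the *vertices*. The *deficit* of an edge $e$ is $d(e)=1-|e|$.

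We traverse the boundary *forward*, from the lower ray to the upper ray. Its direction is $(-\cos\theta,\sin\theta)$, where $\theta$ is nondecreasing from $0$ to $\pi$. The jump of $\theta$ at a vertex is the *turning angle* there. The turning angles sum to $\pi$.

The initial region is $\Omega_0=S$, with its base $\{0\}\times[0,w]$ divided into $w$ unit edges.

During a round, one edge is distinguished as the *token*. Suppose that the token $PV$ has length $f\in(0,1)$. Let $e$ be the other edge at $V$, or the upper ray if it starts at $V$. The edge $e$ may precede or follow the token. Let $\varphi\in[0,\pi)$ be the turning angle at $V$, and put
$$q=\sin^2(\varphi/2),\qquad b=\frac{1-f}{1-qf},\qquad z=fbq .$$
Then $f+b=1+z$ and $1-f\le b<1$.

A *hop over $e$* is *legal* if $b<|e|$. In that case, let $Q\in e$ be the point at distance $b$ from $V$. The cosine rule gives
$$|PQ|^2=(f+b)^2-4fbq=(1-z)^2,$$
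so the triangle $PVQ$ has perimeter $2$. The hop does three things.

- It cuts the triangle $PVQ$ off the region and makes it a tile.
- It makes $PQ$ a new edge, with deficit $z$.
- It makes the rest of $e$ the new token.

The new token has length
$$f'=f-z-d(e), \tag{4}$$
and legality means $f'>0$. A hop over the upper ray only shortens that ray and leaves no token. For this hop we define $f'$ by (4), with $d(e)=0$.

If $\varphi=0$, the hop is *degenerate*. It changes the edges and the token as described, but produces no tile.

We call $z$ the *loss* of the hop. A hop preserves convexity and shortens the boundary by $2z$. The direction of $PQ$ lies between the directions of the old token and of $e$.

From $z=fbq\le q(1+z)^2/4$ we get
$$\frac{2\sqrt z}{1+z}\le\sin\frac\varphi2=\frac{2\tan(\varphi/4)}{1+\tan^2(\varphi/4)}.$$
Since $2u/(1+u^2)$ increases on $[0,1]$, it follows that
$$z\le\tan^2(\varphi/4)\le\varphi^2/\pi^2. \tag{5}$$
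In the other direction,
$$z\ge f(1-f)\varphi^2/\pi^2\ge\varphi^2/250\qquad\text{if }0.05\le f\le0.95. \tag{6}$$

A *pass* is a sequence of consecutive hops, all forward or all backward. During a pass, the token always lies on the boundary as it was at the start of the pass. Consequently, the angles of the hops are the turning angles of consecutive vertices of that boundary, and every new edge has both endpoints on that boundary.

### 4.2. Rounds

Put
$$\eta=1/100,\qquad c=\eta^2/250 .$$
Call a region *rough* if some turning angle exceeds $\eta$, and *smooth* otherwise.

Let the region have edges $e_1,\dots,e_k$. A *round* begins by making the last $0.95$ units of the lower ray into the token.

**If the region is rough,** the round is a single forward pass, ending with the hop over the upper ray.

**If the region is smooth,** let $e_i,\dots,e_j$ be the edges with $|\theta-\pi/2|\le3\eta$. We call their union the *central arc*. Smoothness gives $j>i$ and
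$$\theta(e_i)<\pi/2-2\eta,\qquad \pi/2+3\eta<\theta(e_{j+1})\le\pi/2+4\eta. \tag{7}$$
Put $\ell=j-i$. The round has three phases.

*Phase 1.* Hop forward over $e_1,\dots,e_i$. The token and the next $\ell$ edges now form a path from a vertex $E$ to a vertex $F$. The part of the current boundary between $E$ and $F$ is the *window*. Its *spread* is the sum of the turning angles at its $\ell$ interior vertices.

*Phase 2.* A *shuttle* consists of $\ell$ forward hops followed by $\ell$ backward hops. It changes only the window, keeps $E$ and $F$ fixed, and returns the token to the position next to $E$. Perform shuttles as long as the spread is at least $\eta$ and the total loss in Phase 2 is less than $\eta^2$. These conditions are tested before each shuttle.

*Phase 3.* Make a forward pass, ending with the hop over the upper ray.

We will maintain two conditions between rounds.

**(A)** The deficits of the edges sum to at most $0.41$.

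**(B)** Every turning angle is at most $2\pi/3$.

Both hold for $\Omega_0$.

**Lemma 6.** *Suppose that a round starts from a region with $k$ edges satisfying (A) and (B).*

1. *All its hops are legal and have $0.13\le f\le0.95$ and $b\le0.87$.*
2. *It ends after at most $k+1+2000w^2$ hops. The new region has $k+1$ edges and satisfies (A).*
3. *If the starting region is rough, the total loss is at least $c$. If it is smooth, then the total loss is at least $c$ or the new region is rough.*

*Proof.* Consider an initial sequence of hops of the round, all legal except possibly the last. Let $Z$ be its total loss.

In the rough case, (5), (B) and the convexity of $\tan^2$ give
$$Z\le\tan^2(\pi/6)+\tan^2(\pi/12)<0.41 .$$
Only original edges are hopped over. So (4) and (A) give $f'\ge0.95-0.41-0.41=0.13$.

In the smooth case, all directions in the window remain within $3\eta$ of $\pi/2$. By (7), every hop has $\varphi\le7\eta$. By (5), each pass then has loss at most $7\eta/\pi$. The shuttles before the latest one have total loss less than $\eta^2$. Therefore
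$$Z\le\eta^2+4\cdot7\eta/\pi<0.2 .$$
An edge is destroyed when it is hopped over, and the edges created so far have total deficit at most $Z$. Hence $f'\ge0.95-0.41-2Z>0.13$.

In both cases the last hop is legal, and $b=1-(f-z)\le1-f'\le0.87$. This proves part 1, and shows that (6) applies to every hop.

In the smooth case, each edge of the central arc rises by at least $0.59\cos3\eta>1/2$. So $\ell\le2w$. By (6) and Cauchy–Schwarz, the forward pass of each shuttle has loss at least $\eta^2/(250\ell)$. There are therefore at most $250\ell$ shuttles, containing at most $500\ell^2\le2000w^2$ hops.

In both cases there are $k+1$ hops outside Phase 2, and there are $k+1$ edges at the end. All these edges were created during the round, so their deficits sum to at most the total loss. This is less than $0.41$, which proves part 2.

For part 3, a hop with $\varphi>\eta$ has loss at least $c$, by (6). This settles the rough case. In the smooth case we are done if Phase 2 has loss at least $\eta^2$. Otherwise Phase 2 ends with spread less than $\eta$.

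The edge preceding $E$ has direction at most $\theta(e_i)$, and the edge following $F$ is $e_{j+1}$. By (7), the turning angles at $E$ and $F$ then sum to more than $4\eta$. If the angle at $F$ exceeds $\eta$, Phase 3 contains a hop with that angle. If the angle at $E$ exceeds $\eta$, the new region is rough, because Phase 3 keeps $E$ and does not decrease its turning angle. ∎

Let $\Omega_n$ be the region after $n$ rounds, and let $X_n$ be the least $x$-coordinate of its points. The sequence $X_n$ is nondecreasing, and $X_0=0$.

**Lemma 7.** *If $\Omega_0,\dots,\Omega_{n-1}$ satisfy (A) and (B), then*
$$n-k\le\frac2c\,(X_n-X_k+w)\qquad(0\le k\le n). \tag{8}$$

*Proof.* Fix $M$ larger than the $x$-coordinates of all vertices used so far. Let $L_k$ be the length of $\partial\Omega_k\cap\{x\le M\}$. This curve has horizontal variation $2(M-X_k)$ and vertical variation $w$, so
$$2(M-X_k)\le L_k\le2(M-X_k)+w .$$
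By Lemma 6, any two consecutive rounds have total loss at least $c$. Hence
$$2(X_n-X_k)+w\ge L_k-L_n\ge2c\lfloor(n-k)/2\rfloor\ge c(n-k-1).$$
Since $c\le w$, this implies (8). ∎

### 4.3. Sharp corners never form

It remains to maintain (B). We show that the region stays wide near its leftmost point. Put
$$\lambda=w/100,\qquad\delta=2/\lambda,\qquad w_0=80000/c .$$
For $w\ge w_0$ we have $4\delta/c\le0.01$. Define
$$K(s)=\{(x,y):0<y<w,\ \sin(\pi y/w)>e^{(s-x)/\lambda}\}.$$
This set is open, connected and contained in $\{x>s\}$. It shrinks as $s$ increases, and $K(0)\subset\Omega_0$.

**Lemma 8.** *If the region contains $K(s)$ before a pass, then it contains $K(s+\delta)$ after the pass.*

*Proof.* Let $(x_1,y_1)$ and $(x_2,y_2)$ be the endpoints of a new edge. They lie on the old boundary, and hence outside $K(s)$. With $u_i=\pi y_i/w$, we thus have
$$0\le\sin u_i\le e^{(s-x_i)/\lambda}.$$

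Take a point $(x,y)=\alpha(x_1,y_1)+\beta(x_2,y_2)$ of the edge, where $\alpha,\beta\ge0$ and $\alpha+\beta=1$. The edge has length at most $1$, so $h=|u_1-u_2|\le\pi/w\le1/\lambda$. For $h>0$,
$$\sin\frac{\pi y}{w}=\frac{\sin(\alpha h)\sin u_1+\sin(\beta h)\sin u_2}{\sin h}\le(1+\lambda^{-2})(\alpha\sin u_1+\beta\sin u_2),$$
because $h/\sin h\le1+h^2$. The resulting bound also holds for $h=0$.

The numbers $v_i=(x-x_i)/\lambda$ satisfy $|v_i|\le1/\lambda$ and $\alpha v_1+\beta v_2=0$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we have $\alpha e^{v_1}+\beta e^{v_2}\le1+\lambda^{-2}$. Consequently
$$\sin\frac{\pi y}{w}\le(1+\lambda^{-2})^2e^{(s-x)/\lambda}\le e^{(s+\delta-x)/\lambda}.$$

So the new edges miss $K(s+\delta)$. The rest of the new boundary is part of the old boundary, so it also misses this set. Since $K(s+\delta)$ is connected and meets the new region far to the right, it is contained in the new region. ∎

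**Lemma 9.** *Every $\Omega_n$ is defined and satisfies (A) and (B).*

*Proof.* Assume this for $\Omega_0,\dots,\Omega_{n-1}$. By Lemma 6, $\Omega_n$ is defined and satisfies (A).

Suppose that $\Omega_k$ is smooth, where $k<n$. Its central arc contains a leftmost point of $\Omega_k$, and has horizontal variation at most $w\tan3\eta<0.04w$. All tiles cut in Phase 2 of the next round lie in the convex hull of this arc. They therefore lie in $\{x\le X_k+0.04w\}$.

Apart from Phase 2, every round consists of at most two passes. Define
$$s_0=0,\qquad s_{k+1}=\max(s_k,\ X_k+0.04w)+2\delta .$$
Lemma 8 now gives $K(s_k)\subset\Omega_k$ for all $k\le n$. Unwinding the recursion and using (8), we obtain
$$
\begin{aligned}
s_n&=\max_{0\le k<n}\bigl(X_k+0.04w+2\delta(n-k)\bigr)\\
&\le\max_{0\le k<n}\bigl(X_k+0.04w+0.01(X_n-X_k+w)\bigr)\\
&\le X_n+0.05w .
\end{aligned}
$$
Since $e^{-5}<\sin(\pi/10)$, the region $\Omega_n$ contains both points
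$$(X_n+0.1w,\ 0.1w)\qquad\text{and}\qquad(X_n+0.1w,\ 0.9w).$$

Let $V$ be a vertex of $\Omega_n$. One of these two points has the form $V+(\xi,\zeta)$ with $\xi\le0.1w$ and $|\zeta|\ge0.4w$. The region also contains $V+(1,0)$, because it is closed, convex and contains a ray in that direction. The interior angle at $V$ is therefore at least $\arctan4>\pi/3$. This proves (B). ∎

### 4.4. Proof of Proposition 5

By (8), $X_n\to\infty$. The triangles cut off therefore tile $S$.

*Property 3.* A tile cut in round $n+1$ lies in $\{x\ge X_n\}$. If it meets $\{x\le r\}$, then $n\le2(r+w)/c$, by (8). By Lemma 6, round $n+1$ has at most $w+n+1+2000w^2$ hops. So the number of tiles meeting $\{x\le r\}$ is $O((r+w)(r+w^2))$, with an absolute implied constant.

*Degenerate hops.* A nondegenerate hop leaves positive turning angles at both ends of its new edge, and it changes no other turning angle. By induction, all vertices with turning angle $0$ lie in the relative interior of the base of $S$. The only exception is the rear endpoint of the token at the start of a round, and its angle becomes positive at the first hop. Hence degenerate hops occur only along the base, and the first hop of each round is nondegenerate. Moreover, the only edges that ever lie in $y=0$ are the initial tokens of the rounds.

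*Property 2.* The side $PQ$ of a tile $PVQ$ separates it from the remaining region, so it is not contained in $\partial S$. The other two sides have lengths $f$ and $b\le0.87$. We have $f=0.95$ at the first hop of a round, and $f<0.95$ afterwards, by (4). The sides in $y=0$ are exactly the initial tokens, so property 2 follows.

*Property 1.* Suppose that $T=PVQ$ shares a side with a tile $T'$ cut later. The region left after cutting $T$ meets $T$ only in $PQ$, so the shared side is $PQ$.

The edge $PQ$ is hopped over in the same round or the next. That hop is nondegenerate, since $PQ$ is not on the base. It produces a tile $T''$ that has a proper part of $PQ$ as a side and lies on the same side of the line $PQ$ as $T'$. Then $T'$ and $T''$ are distinct tiles with overlapping interiors, a contradiction. ∎

## 5. Periodic tilings with almost equal perimeters

We now prove Theorem 2(b). Fix $0<u<1/2$, and put
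$$\mu=\frac{1-u}{1+u},\qquad H=1-\mu .$$
Consider the triangles
$$U=\operatorname{conv}\{(-u,-u),(0,0),(1,-1)\},\qquad W=\operatorname{conv}\{(0,0),(1-u,u-1),(1,-\mu)\},$$
and the isometries
$$\tau(x,y)=(x,y+H),\qquad g(x,y)=(x+1,-1-y).$$
Let $\mathcal T$ consist of all triangles $\tau^kg^jU$ and $\tau^kg^jW$ with $j,k\in\mathbb Z$. This family is locally finite. Since $g\tau=\tau^{-1}g$, it is invariant under $g$ and $\tau$. It is periodic, because $g^2$ is the translation by $(2,0)$.

**The family is a tiling.** For $0<x<1$, the vertical line with abscissa $x$ can meet only $\tau$-translates of $U$, $W$ and
$$gU=\operatorname{conv}\{(1-u,u-1),(1,-1),(2,0)\}.$$
The sections of these three triangles are the following intervals of $y$.

| Range of $x$ | $U$ | $gU$ | $W$ |
|---|---|---|---|
| $0<x<1-u$ | $[-\mu x-H,\,-x]$ | empty | $[-x,\,-\mu x]$ |
| $1-u<x<1$ | $[-\mu x-H,\,-x]$ | $[-x,\,\mu(x-2)]$ | $[\mu(x-2),\,-\mu x]$ |

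In each row the intervals partition an interval of length $H$, so their $\tau$-translates tile the line. By invariance under $g$, almost every point of the plane is covered exactly once. Since $\mathcal T$ is a locally finite family of closed triangles, it is a tiling.

**No side is shared.** No side is vertical, so up to symmetry the table displays all contacts between sides. We compare the lengths of their horizontal projections.

- Along $y=-x$, a side with projection $1$ meets sides with projections $1-u$ and $u$.
- Along $y=\mu(x-2)$, the projections are $1+u$ and $u$.
- Along $y=-\mu x$, where $W$ meets $\tau U$, the projections are $1$ and $1+u$.

In every case the two sides differ.

**Areas and perimeters.** Put $\nu=\sqrt{1+\mu^2}$. Direct calculation gives
$$\operatorname{area}(U)=u,\qquad\operatorname{area}(W)=\mu u,$$
$$\operatorname{per}(U)=(1+u)(\sqrt2+\nu),\qquad\operatorname{per}(W)=\operatorname{per}(U)-2\sqrt2\,u .$$
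As $u\to0$, we have $\operatorname{per}(U)=2\sqrt2+O(u)$. Scale the tiling so that $U$ has perimeter $1$. The smaller area becomes
$$\varepsilon=\frac{\mu u}{\operatorname{per}(U)^2}=\frac u8+O(u^2),$$
and the smaller perimeter becomes
$$1-u+O(u^2)=1-8\varepsilon+O(\varepsilon^2).$$
By continuity, every sufficiently small $\varepsilon>0$ arises in this way. For fixed $\gamma>8$ and small $\varepsilon$, both perimeters lie in $[1-\gamma\varepsilon,1]$. ∎

**Remark.** Theorem 1 determines the threshold for the number of tiles. Equivalently, the threshold for their *mean* area in a disc of radius $r$ has order $r^{-1/2}$. I do not claim that the *pointwise* decay rate in Corollary 3(i) is optimal, since the construction in Section 4 gives no such lower bound for individual tiles.

## References

1. A. Kupavskii, J. Pach and G. Tardos, *Tilings with noncongruent triangles*, European J. Combin. 73 (2018), 72–80. arXiv:1711.04504.
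2. A. Kupavskii, J. Pach and G. Tardos, *Tilings of the plane with unit area triangles of bounded diameter*. arXiv:1712.03118.
3. D. Frettlöh, *Noncongruent equidissections of the plane*. arXiv:1603.09132.
4. D. Frettlöh and C. Richter, *Incongruent equipartitions of the plane into quadrangles of equal perimeter*. arXiv:2004.01034.
5. D. Frettlöh and C. Richter, *Fair partitions of the plane into incongruent pentagons*. arXiv:2202.01674.
6. J. Pach and G. Tardos, *Tiling the plane with equilateral triangles*. arXiv:1805.08840.
7. C. Richter and M. Wirth, *Tilings of convex sets by mutually incongruent equilateral triangles contain arbitrarily small tiles*. arXiv:1711.08903.
8. C. Richter, *Tilings of convex polygons by equilateral triangles of many different sizes*. arXiv:1903.10431.
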